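\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Sharp quantum dynamical bounds]{Sharp quantum dynamical bounds for ergodic potentials with positive Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Schr\"odinger operators with potentials $\phi(f^n\theta)$, where $\phi$ is piecewise H\"older and $f$ is Lipschitz. We show that a continuous positive Lyapunov exponent forces zero transport exponents at every polynomially equidistributed phase. This removes zero entropy and unique ergodicity from the theorems of Han and Jitomirskaya. We then determine what happens without continuity. For almost every shift of $\T^d$, and every badly approximable one, a $C^\gamma$ potential with uniformly positive Lyapunov exponent has transport exponents at most $\kappa d/(\kappa d+\gamma)$, where $\kappa$ is the largest relative jump of the Lyapunov exponent. For badly approximable shifts this bound is optimal for all $d$ and all $\kappa,\gamma\in(0,1)$. Thus continuity can be dropped for $C^\infty$ potentials, but not for H\"older ones.
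\end{abstract}
\maketitle

\section{Introduction}

A positive Lyapunov exponent excludes absolutely continuous spectrum, yet it does not prevent almost ballistic spreading \cite{La}. For Diophantine rotations of the circle more is true. Damanik and Tcheremchantsev \cite{DT2,DT3} proved that the transport exponents vanish for trigonometric polynomials. Jitomirskaya and Mavi \cite{JM} proved this for piecewise H\"older functions whose Lyapunov exponent is also continuous. Han and Jitomirskaya \cite{HJ} extended the latter result to uniquely ergodic volume preserving maps with zero entropy and polynomially small discrepancy. They expected vanishing for almost every phase in positive entropy as well. In this paper we show that neither zero entropy nor unique ergodicity is needed, and we find the optimal bound when continuity is dropped.

Much of the work after \cite{HJ} concerns analytic or Gevrey potentials, where large deviation estimates give bounds by powers of $\ln t$ \cite{JP,ShS,LPW}. Such bounds can be sharp \cite{LW}. In positive entropy, localization or logarithmic bounds have been proved for various hyperbolic and strongly mixing models \cite{BS,SS,ADZ}. We use no large deviation estimates for the cocycle. Continuity of the Lyapunov exponent is a real restriction even for smooth potentials: it can fail in the potential \cite{WY} and in the energy \cite{XZ}.

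Let $\M$ be a compact metric space, $f$ a Lipschitz homeomorphism of $\M$, and $\nu$ an ergodic invariant probability measure. For shifts and skew-shifts of $\T^d$, $\nu$ is Lebesgue measure. On $\ell^2(\Z)$ consider
\[
H_\theta u(n)=u(n+1)+u(n-1)+\phi(f^n\theta)u(n).
\]
Let $L$ be the Lyapunov exponent, $\mu_\theta$ the spectral measure of $\delta_0$, and $\NN=\int\mu_\theta\,d\nu$ the density of states. Put $a_\theta(n,t)=|\langle e^{-itH_\theta}\delta_0,\delta_n\rangle|^2$ and $\langle|X|^p_\theta(t)\rangle=\sum_n(1+|n|)^pa_\theta(n,t)$. The transport exponents are
\[
\beta^+_\theta(p)=\limsup_{t\to\infty}\frac{\ln\langle|X|^p_\theta(t)\rangle}{p\ln t},\qquad
\beta^-_\theta(p)=\liminf_{t\to\infty}\frac{\ln\langle|X|^p_\theta(t)\rangle}{p\ln t}.
\]
Write $\langle h\rangle_T=\frac2T\int_0^\infty e^{-2t/T}h(t)\,dt$ and $P_{\theta,T}(R)=\sum_{|n|\le R}\langle a_\theta(n,\cdot)\rangle_T$. The slowest part of the wavepacket is described by
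\[
\overline{\xi_\theta}=\lim_{\tau\to0}\limsup_{T\to\infty}\frac{\ln\inf\{R\ge1:P_{\theta,T}(R)+P_{f\theta,T}(R)>\tau\}}{\ln T}
\]
and by $\underline{\xi_\theta}$, defined with $\liminf$ in place of $\limsup$.

Our dynamical assumption concerns a single orbit. Let
\[
W_N(\theta)=\sup_{\Lip(g)\le1}\Big|\frac1N\sum_{j=0}^{N-1}g(f^j\theta)-\int g\,d\nu\Big|.
\]
For $\delta>0$ we call $\theta$ \emph{strongly $\delta$-equidistributed} if $\max(W_N(\theta),W_N(f^{-N}\theta))\le N^{-\delta}$ for all large $N$. We call it \emph{weakly $\delta$-equidistributed} if this holds for infinitely many $N$. Piecewise H\"older functions are defined in Section \ref{s:pw}.

\begin{thm}\label{t1}
Let $\phi$ be piecewise H\"older, and let $\theta$ be strongly $\delta$-equidistributed for some $\delta>0$.
\begin{itemize}
\item If $(\mu_\theta+\mu_{f\theta})(\{L>0\})>0$, then $\overline{\xi_\theta}=0$.
\item If $L$ is continuous and positive on $\R$, then $\beta^+_\theta(p)=0$ for all $p>0$.
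\end{itemize}
For weakly $\delta$-equidistributed $\theta$ the same holds for $\underline{\xi_\theta}$ and $\beta^-_\theta$.
\end{thm}

\begin{rem}
Under the strong (weak) discrepancy condition of \cite{HJ}, every phase is strongly (weakly) equidistributed; see Lemma \ref{equi}. So, for Lipschitz maps, Theorem \ref{t1} contains \cite[Theorems 1.1 and 1.2]{HJ}. The proof in \cite{HJ} uses a subexponential bound on the Lipschitz constants of $f^n$.
\end{rem}

The next statement confirms the expectation in \cite{HJ} for all polynomially mixing systems.

\begin{cor}\label{c1}
Let $\M$ be a compact Riemannian manifold and $\phi$ piecewise H\"older. Suppose that $|\int g\cdot g\circ f^n\,d\nu|\le C\|g\|_{\Lip}^2n^{-c}$ for some $C,c>0$, all $n\ge1$ and all Lipschitz $g$ of mean zero. If $\NN(\{L>0\})>0$, then $\overline{\xi_\theta}=0$ for a.e.\ $\theta$. If $L$ is continuous and positive, then $\beta^+_\theta(p)=0$ for a.e.\ $\theta$ and all $p>0$.
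\end{cor}

We now drop continuity. The function $L$ is always upper semicontinuous. If $\inf_\R L>0$, define its \emph{relative jump}
\[
\kappa(L)=\sup_{E\in\R}\Big(1-\frac{\liminf_{\R\ni E'\to E}L(E')}{L(E)}\Big)\in[0,1).
\]
It vanishes exactly when $L$ is continuous.

\begin{thm}\label{t2}
Suppose that $\inf L>0$, put $\kappa=\kappa(L)$, and assume one of the following:
\begin{itemize}
\item[(a)] $\Lip(f^n)\le e^{o(n)}$ and $\phi$ is piecewise $\gamma$-H\"older, $0<\gamma\le1$;
\item[(b)] $f$ is a shift or a skew-shift of $\T^d$ and $\phi\in C^\gamma(\T^d)$, $0<\gamma<\infty$.
\end{itemize}
If $\theta$ is strongly $\delta$-equidistributed, then for all $p>0$
\[
\beta^+_\theta(p)\le\frac{\kappa}{\kappa+\gamma\delta}.
\]
For weakly $\delta$-equidistributed $\theta$ the same bound holds for $\beta^-_\theta(p)$.
\end{thm}

We call $\alpha\in\T^d$ \emph{Diophantine with exponent $\tau$} if $\|k\cdot\alpha\|_{\R/\Z}\ge c|k|^{-\tau}$ for some $c>0$ and all $k\in\Z^d\setminus\{0\}$. Almost every $\alpha$ has this property for all $\tau>d$. If it holds with $\tau=d$, then $\alpha$ is \emph{badly approximable}.

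\begin{thm}\label{t3}
Suppose that $\inf L>0$, and put $\kappa=\kappa(L)$. The following hold for all $\theta\in\T^d$ and $p>0$.
\begin{itemize}
\item For a Diophantine shift with exponent $\tau$ and $\phi\in C^\gamma$, $\gamma>0$, we have $\beta^+_\theta(p)\le\kappa\tau/(\kappa\tau+\gamma)$.
\item For a Diophantine shift or skew-shift and $\phi\in C^\infty$, we have $\beta^+_\theta(p)=0$.
\end{itemize}
\end{thm}

Finally, we show that these bounds cannot be improved for H\"older potentials.

\begin{thm}\label{t4}
Let $f$ be the shift by a badly approximable $\alpha\in\T^d$, and let $0<\gamma<1$.
\begin{enumerate}
\item For every $\kappa\in(0,1)$ there is $\phi\in C^\gamma(\T^d)$ with $\inf L>0$ and $\kappa(L)=\kappa$ such that, for a nonmeagre set of $\theta$ and all $p>0$,
\[
\Big(1-\frac1p\Big)\frac{\kappa d}{\kappa d+\gamma}\le\beta^+_\theta(p)\le\frac{\kappa d}{\kappa d+\gamma}.
\]
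\item Let $h\ge1$ be nondecreasing with $\ln h(t)=o(\ln t)$. There is $\phi\in C^\gamma(\T^d)$ with continuous positive $L$ such that $\limsup_{t\to\infty}\langle|X|^p_\theta(t)\rangle/h(t)=\infty$ for a nonmeagre set of $\theta$ and all $p>1$.
\end{enumerate}
\end{thm}

\begin{rem}
By (1), continuity cannot be removed from the theorems of \cite{JM,HJ} on $\beta^+$, even for the golden mean rotation. By (2), their conclusion cannot be strengthened to any fixed subpolynomial rate. We do not settle optimality for $\gamma\ge1$, nor the case where $L$ is positive but $\inf L=0$.
\end{rem}

The argument of \cite{HJ} finds a single barrier of height $N^M$ on an orbit of length $N$, which requires nearby orbits to separate slowly. For Theorem \ref{t1} we instead join many low barriers by the avalanche principle of Goldstein and Schlag \cite{GS}. For Theorem \ref{t2} we compare the finite volume determinant with $L$ at distance about $N^{-\gamma\delta}$ from the real axis. Convexity, in the spirit of Craig and Simon \cite{CS}, takes us to distance $N^{-\gamma\delta/\kappa}$, and Harnack's inequality gains another factor $N$. The longest argument is that for Theorem \ref{t4}. There we repeatedly create a chain of wells that is transparent at one energy, while keeping the Lyapunov exponent from dropping away from that energy.

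Section 2 collects the tools. Section 3 states the key lemmas and derives the theorems from them. The lemmas are proved in Sections 4--6 and in the appendix.

\section{Preparation}

Throughout, $K\ge4$ is such that all spectra under consideration lie in $[-K+1,K-1]$. We write $\|g\|_{\Lip}=\|g\|_\infty+\Lip(g)$.

\subsection{Piecewise H\"older functions}\label{s:pw}
Let $0<\gamma\le1$. A bounded Borel function $\phi$ is \emph{piecewise $\gamma$-H\"older} if there are a closed, possibly empty, set $Z$ and $C,c>0$ such that $\nu\{\dist(\cdot,Z)\le r\}\le Cr^c$ for $r>0$, and
\[
|\phi(\theta)-\phi(\theta')|\le C\dist(\theta,\theta')^\gamma\quad\text{whenever }\dist(\theta,\theta')<\dist(\theta',Z).
\]
This includes the class in \cite{HJ}, where $Z$ is a finite union of hypersurfaces.

Suppose $W_N(\theta)\le N^{-\delta}$. By Kantorovich duality there are random points $X$ and $Y$, with laws $\frac1N\sum_{j<N}\delta_{f^j\theta}$ and $\nu$, such that $\mathbb E\dist(X,Y)\le N^{-\delta}$.

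\begin{lemma}\label{couple}
Let $0<\delta'<\delta$, $n=O(\ln N)$ and $\max_{0\le j<n}\Lip(f^j)\le N^{(\delta-\delta')/2}$. Then with probability $1-o(1)$, uniformly in $\theta$,
\[
\max_{0\le j<n}|\phi(f^jX)-\phi(f^jY)|\le CN^{-\gamma\delta'}.
\]
\end{lemma}
\begin{proof}
By Markov's inequality, with probability $1-o(1)$ we have $\dist(f^jX,f^jY)\le N^{-\delta'}$ for all $j<n$. The probability that some $f^jY$ lies within $N^{-\delta'}$ of $Z$ is at most $CnN^{-c\delta'}$.
\end{proof}

\subsection{Cocycles and Lyapunov exponent}
Put $S(x)=\left(\begin{smallmatrix}x&-1\\1&0\end{smallmatrix}\right)$ and
\[
A_n(\theta,z)=S(z-\phi(f^{n-1}\theta))\cdots S(z-\phi(\theta)),\qquad A_{-n}(\theta,z)=A_n(f^{-n}\theta,z)^{-1}.
\]
With $u_n=\frac1n\ln\|A_n\|$, the Lyapunov exponent is $L(z)=L_\phi(z)=\inf_n\int u_n(\cdot,z)\,d\nu$. It is jointly upper semicontinuous in $z$ and in $\phi$, for the uniform norm. For bounded $z$, subadditivity gives
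\begin{equation}\label{subadd}
u_n(\theta,z)\le\frac1n\sum_{j=0}^{n-1}u_m(f^j\theta,z)+\frac{Cm}n.
\end{equation}
We also use the Thouless formula $L(z)=\int\ln|z-E|\,d\NN(E)$.

\subsection{Determinants and Green's functions}
For a finite interval $I\subset\Z$ let $F_I(z)=\det(z-H|_I)$, with $F_\emptyset=1$, and write $F_n=F_{[0,n-1]}$. Let $G(z)=(z-H)^{-1}$. Since $F_I$ has real zeros, the functions
\begin{equation}\label{convex}
u\mapsto\ln|F_I(E+ie^{-u})|,\qquad u\mapsto L(E+ie^{-u})
\end{equation}
are convex and nonincreasing.

Let $z=E+iy$, $0<y\le1/2$. The entries of $(z-H|_I)^{-1}$ are at most $1/y$ in modulus. So if deleting one site splits $I$ into $I'$ and $I''$, Cramer's rule gives
\begin{equation}\label{super}
|F_I|\ge y,\qquad|F_I|\ge y|F_{I'}||F_{I''}|.
\end{equation}
The entries of $A_n$ are, up to sign, determinants of $[0,n-1]$ with some endpoints deleted. Hence \eqref{super} yields
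\begin{equation}\label{finite}
|F_n|\le\|A_n\|\le2y^{-2}|F_n|,\qquad(n+1)L(z)\ge\int\ln\|A_n\|\,d\nu-C\ln\frac1y.
\end{equation}
Cramer's rule and \eqref{super}, in the limit $I\uparrow\Z$, also give
\begin{equation}\label{green}
|G(x,x';z)|\le y^{-2}|F_{[x+1,x'-1]}(z)|^{-1},\qquad x<x'.
\end{equation}
By the min-max principle, two potentials $V,V'$ or sampling functions $\phi,\phi'$ satisfy
\begin{equation}\label{stab}
\big|\ln|F_n^V(z)|-\ln|F_n^{V'}(z)|\big|\le\frac{n\|V-V'\|_\infty}y,\qquad|L_\phi(z)-L_{\phi'}(z)|\le\frac{\|\phi-\phi'\|_\infty}y.
\end{equation}
Finally, interlacing and the Thouless formula give, for every real interval $B$,
\begin{equation}\label{rank}
|\NN_\phi(B)-\NN_{\phi'}(B)|\le2\nu\{\phi\ne\phi'\},\qquad|L_\phi(z)-L_{\phi'}(z)|\le C\nu\{\phi\ne\phi'\}\ln\frac1y.
\end{equation}

\subsection{Transport criteria}
Put $\Phi_N(\theta,z)=\min_\pm\max_{0\le j\le N}\|A_{\pm j}(\theta,z)\|$.

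\begin{lemma}\label{criteria}
There are $C,c>0$, depending only on $K$, such that for $N\ge5$ and $t,T\ge1$
\begin{align}
P_{\theta,T}(2N)+P_{f\theta,T}(2N)&\ge c\,(\mu_\theta+\mu_{f\theta})\{E:\Phi_N(\theta,E)\ge CT\},\label{KKL}\\
\sum_{|n|\ge2N}a_\theta(n,t)&\le Ce^{-cN}+Ct^4\int_{-K}^K\Phi_N(\theta,E+i/t)^{-2}\,dE.\label{DT}
\end{align}
\end{lemma}
These follow from \cite[Theorem 1.5]{KKL} (see also \cite[Section 4.2]{HJ}) and \cite[Theorem 1]{DT3}. The factor $2$ absorbs differences of indexing.

Let $0<b<1$ and $N=\lceil t^b\rceil$. Suppose that $\inf_{|E|\le K}\Phi_N(\theta,E+i/t)$ grows faster than every power of $t$. Then \eqref{DT}, the ballistic bound $\langle|X|^{2p}_\theta(t)\rangle\le C_pt^{2p}$ and the Cauchy--Schwarz inequality give $\beta^+_\theta(p)\le b$. Such growth along a sequence of times gives $\beta^-_\theta(p)\le b$.

\subsection{Rational approximation and two inequalities}\label{s:ineq}
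If $\alpha$ is badly approximable, every orbit segment of length $m$ of the shift is $cm^{-1/d}$-separated and $Cm^{-1/d}$-dense \cite[Chapter V]{Ca}.

McDiarmid's inequality \cite{M} concerns a function of $m$ independent variables that changes by at most $\epsilon$ when one variable is changed. It deviates from its mean by more than $s$ with probability at most $2\exp(-2s^2/(m\epsilon^2))$.

Wongkew's inequality \cite{W} concerns the zero set of a nonzero real polynomial of degree $m$ on $\R^d$. Its $r$-neighborhood meets a ball of radius $R\ge r$ in volume at most $C_dm^drR^{d-1}$.

\section{Key lemmas and proofs of Theorems \ref{t1}--\ref{t4}}

\subsection{Growth of transfer matrices and proofs of Theorems \ref{t1} and \ref{t2}}

\begin{lemma}\label{key1}
Let $\phi$ be piecewise H\"older, and let $\mathcal K\subset\R$ be a compact set such that $L|_{\mathcal K}$ is continuous and positive. Fix $\delta,M>0$. If $N$ is large, $W_N(\theta)\le N^{-\delta}$ and $\dist(z,\mathcal K)\le1/N$, then
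\[
\max_{0\le j\le N}\|A_j(\theta,z)\|\ge N^M,\qquad\max_{0\le j\le N}\|A_{-j}(f^N\theta,z)\|\ge N^M.
\]
\end{lemma}

\begin{lemma}\label{key2}
Let $f,\phi,\kappa$ be as in Theorem \ref{t2}, and let $q,\delta>0$ satisfy $\kappa q<\gamma\delta$. As $N\to\infty$,
\[
\frac1N\ln|F_N(\theta,E+iN^{-q})|\ge\Big(1-\frac{\kappa q}{\gamma\delta}\Big)L(E)-o(1),
\]
uniformly in $|E|\le K$ and in $\theta$ with $W_N(\theta)\le N^{-\delta}$.
\end{lemma}

\subsection*{Proof of Theorem \ref{t1}}
Fix $b\in(0,1)$. We apply Lemma \ref{key1} at both $\theta$ and $f^{-N}\theta$. For the second assertion take $\mathcal K=[-K,K]$, $N=\lceil t^b\rceil$ and $z=E+i/t$. Then \eqref{DT} gives $\beta^+_\theta(p)\le b$.

For the first assertion, Lusin's theorem gives a compact $\mathcal K\subset\{L>0\}$ of positive $(\mu_\theta+\mu_{f\theta})$-measure with $L|_{\mathcal K}$ continuous. With $N=\lceil T^b\rceil$, the right side of \eqref{KKL} is eventually at least $c(\mu_\theta+\mu_{f\theta})(\mathcal K)$. So $\overline{\xi_\theta}\le b$.

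Now let $b\to0$. In the weak case use only the times $N^{1/b}$, with $N$ in the given sequence. \qed

\subsection*{Proof of Theorem \ref{t2}}
Let $\kappa q<\gamma\delta$ and $1/(1+q)<b<\min(1,1/q)$, and put $N=\lceil t^b\rceil$. By \eqref{super},
\[
h(z)=\ln\big(2t\,|F_N(\theta,z+i/(2t))|\big)
\]
is a nonnegative harmonic function in the upper half-plane. By Harnack's inequality, $h(E+iy)/y$ is nonincreasing in $y$. Lemma \ref{key2} and the monotonicity in \eqref{convex} give $h(E+iN^{-q})\ge cN$. For large $t$ we have $1/(2t)\le N^{-q}$, so
\[
\ln|F_N(\theta,E+i/t)|\ge\frac{cN^{1+q}}{2t}-\ln 2t,\qquad|E|\le K.
\]
The right side grows like a positive power of $t$. The same holds at $f^{-N}\theta$, so $\beta^+_\theta(p)\le b$. Let $b\downarrow1/(1+q)$ and then $q\uparrow\gamma\delta/\kappa\le\infty$. The weak case is handled as above. \qed

\subsection{Equidistribution and proofs of Corollary \ref{c1} and Theorem \ref{t3}}

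\begin{lemma}\label{equi}
\leavevmode
\begin{enumerate}
\item Let $\nu$ be the normalized volume of a compact Riemannian $d$-manifold. If $\{f^j\theta\}_{j<N}$ has discrepancy at most $N^{-\delta}$ on geodesically convex sets, then $W_N(\theta)\le CN^{-\delta/(d+1)}$.
\item For a Diophantine shift with exponent $\tau$, we have $\sup_\theta W_N(\theta)\le N^{-1/\tau+o(1)}$.
\item Under the mixing assumption of Corollary \ref{c1}, a.e.\ phase is strongly $\delta$-equidistributed for some $\delta>0$.
\end{enumerate}
\end{lemma}

\subsection*{Proof of Corollary \ref{c1} and Theorem \ref{t3}}
The set of $\theta$ with $(\mu_\theta+\mu_{f\theta})(\{L>0\})>0$ is invariant, so it has full measure if $\NN(\{L>0\})>0$. The corollary therefore follows from Theorem \ref{t1} and part (3). For shifts, Theorem \ref{t3} follows from Theorem \ref{t2} and part (2), letting $\gamma\to\infty$ in the smooth case. Diophantine skew-shifts satisfy the hypothesis of part (1) uniformly in $\theta$ \cite[Sections 2.6 and 3.2]{HJ}, so the same argument applies. \qed

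\subsection{An inductive step and proof of Theorem \ref{t4}}
Let $\alpha$ be badly approximable, and let $\Sigma_\phi$ be the spectrum. A pair $(\phi,E_*)$ is \emph{admissible} if $\phi$ is Lipschitz, $L_\phi$ is continuous and positive, and $E_*\in\Sigma_\phi$ is the left endpoint of a component of $\R\setminus\Sigma_\phi$. Put
\[
\Pi_\phi(\theta;N,T)=\sum_{|x|\ge N}\langle a_\theta(x,\cdot)+a_{\theta+\alpha}(x,\cdot)\rangle_T.
\]
This is continuous in $(\phi,\theta)\in C(\T^d)\times\T^d$.

\begin{lemma}\label{step}
Let $\gamma,\kappa\in(0,1)$ and let $(\phi,E_*)$ be admissible. There is a sequence of admissible pairs $(\phi',E_*')$, compact intervals $B$ and numbers $N,T\to\infty$ along which the following hold.
\begin{enumerate}
\item $\|\phi'-\phi\|_{C^\gamma}\to0$, $E_*'<\min B$, and both $E_*'$ and $\max B$ tend to $E_*$.
\item Uniformly, $L_{\phi'}\ge L_\phi-o(1)$ on $\R\setminus B$ and $L_{\phi'}\ge(1-\kappa)L_\phi-o(1)$ on $B$.
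\item $\ln N/\ln T\to\kappa d/(\kappa d+\gamma)$, and $\Pi_{\phi'}(\theta;N,T)>N^{-1-o(1)}$ on a finite $o(1)$-dense set of $\theta$.
\end{enumerate}
\end{lemma}

\subsection*{Proof of Theorem \ref{t4}}
Put $\kappa_j=\kappa$ in case (1) and $\kappa_j=1/(j+2)$ in case (2). Start from $\phi_0=4\cos2\pi\theta_1$ and the top of its spectrum. This pair is admissible, since $L_{\phi_0}\ge\ln2$ by \cite{H} and $L_{\phi_0}$ is continuous by \cite{BJ}.

Apply Lemma \ref{step} repeatedly. At step $j$ use $\kappa_j$ to get $\phi_{j+1},B_j,N_j,T_j$, with $N_j\ge j$ and with all errors at most $\epsilon_j\le2^{-j}\epsilon_0$. By part (1) of the lemma we can place $B_j$ strictly to the left of $B_{j-1}$. In case (2) we also require $N_j^{\epsilon_j}\ge\langle h\rangle_{T_j}$, which is possible because $\langle h\rangle_T=T^{o(1)}$.

Let $\phi=\lim\phi_j\in C^\gamma$. By taking the later errors small enough we ensure two more properties for every $j$:
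\begin{itemize}
\item The open set $U_j=\{\Pi_\phi(\cdot;N_j,T_j)>N_j^{-1-\epsilon_j}\}$ is $\epsilon_j$-dense.
\item $L_\phi\le L_{\phi_{j+1}}+\epsilon_j$ on $\R$.
\end{itemize}
The second uses joint upper semicontinuity, continuity of $L_{\phi_{j+1}}$ and compactness of $[-K,K]$. Outside $[-K,K]$ the exponent is uniformly continuous in the potential.

Each energy lies in at most one $B_i$. Hence $L_{\phi_i}\ge(1-\kappa_j)L_{\phi_j}-2^{1-j}\epsilon_0$ for $i>j$. By upper semicontinuity this bound passes to $\phi$, so for $j\ge1$
\[
(1-\kappa_j)L_{\phi_j}-2^{1-j}\epsilon_0\le L_\phi\le L_{\phi_j}+2^{1-j}\epsilon_0.
\]
The left inequality also holds for $j=0$, and gives $\inf L_\phi>0$ if $\epsilon_0$ is small. Since each $L_{\phi_j}$ is continuous, $\kappa(L_\phi)\le\lim\kappa_j$.

The set $\limsup U_j$ is residual. For $\theta$ in it, one of the phases $\theta,\theta+\alpha$ satisfies
\[
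\big\langle\langle|X|^p(\cdot)\rangle\big\rangle_{T_j}\ge\tfrac12N_j^{p-1-\epsilon_j}
\]
for infinitely many $j$ and all $p>0$. The phases with this property thus form a nonmeagre set. This proves (2) and the lower bound in (1). Theorem \ref{t3} gives the upper bound and, on letting $p\to\infty$, forces $\kappa(L_\phi)=\kappa$. \qed

\section{Arbitrary entropy. Proof of Lemma \ref{key1}}

\subsection{Uniform convergence in the mean}
We claim that
\begin{equation}\label{mean}
\sup_{E\in\mathcal K}\int|u_n(\cdot,E)-L(E)|\,d\nu\to0.
\end{equation}
Fix $E_0\in\mathcal K$ and $\epsilon>0$, and choose $m$ with $\int u_m(\cdot,E_0)\,d\nu<L(E_0)+\epsilon$. For $E\in\mathcal K$ near $E_0$ we have $u_m(\cdot,E)\le u_m(\cdot,E_0)+\epsilon$ and $L(E)\ge L(E_0)-\epsilon$. By \eqref{subadd} and the ergodic theorem for $u_m(\cdot,E_0)$, we get $\int(u_n-L(E))_+\,d\nu\le4\epsilon$ for all such $E$ once $n$ is large. Since $\int u_n\,d\nu\ge L(E)$, the integral in \eqref{mean} is at most $8\epsilon$. Compactness proves the claim.

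\subsection{Joining barriers}
We need only a weak form of the avalanche principle \cite{GS}.

\begin{lemma}\label{AP}
Let $B_1,\dots,B_k\in SL(2,\C)$ satisfy $\|B_i\|\le R$ and $\|B_{i+1}B_i\|\ge\rho R$, with $\rho\ge2$. Then $\|B_k\cdots B_1\|\ge(\rho-1)^{k-1}$.
\end{lemma}
\begin{proof}
For $B\in SL(2,\C)$ we have
\[
(a^{\top}Bb)(a'^{\top}Bb')=(a^{\top}Bb')(a'^{\top}Bb)+\det(a,a')\det(b,b').
\]
Substitute $a=P^{\top}a_0$ and $b'=Qb_0$, and maximize over unit vectors $a_0,a',b,b_0$. This gives $\|PB\|\|BQ\|\le\|PBQ\|\|B\|+\|P\|\|Q\|$. So the numbers $\pi_i=\|B_i\cdots B_1\|$ satisfy $\rho\pi_i\le\pi_{i+1}+\pi_{i-1}$. Since $\pi_0=1\le\pi_1$, induction gives $\pi_{i+1}\ge(\rho-1)\pi_i$.
\end{proof}

Take $E\in\mathcal K$ with $|z-E|\le1/N$, and let $n=\lfloor c\ln N\rfloor$ with $c>0$ small. Since $f$ is Lipschitz, Lemma \ref{couple} applies to $2n$ iterates with $\delta'=\delta/2$. By telescoping, with probability $1-o(1)$,
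\[
\|A_j(X,z)-A_j(Y,E)\|\le e^{Cn}(N^{-\gamma\delta/2}+N^{-1})\le1,\qquad j\le2n.
\]
Together with \eqref{mean}, this shows that all but $o(N)$ of the integers $0\le j<N$ satisfy
\[
\|A_n(f^j\theta,z)\|\le e^{1.2nL(E)},\qquad\|A_{2n}(f^j\theta,z)\|\ge e^{1.8nL(E)}.
\]
For fixed $k$ and large $N$ there is therefore $j\le N/2$ such that $j,j+n,\dots,j+kn$ all have this property. Lemma \ref{AP} gives
\[
\|A_{kn}(f^j\theta,z)\|\ge e^{(k-1)nL(E)/2}\ge N^{2M}
\]
if $k$ is large enough in terms of $M$, $c$ and $\min_{\mathcal K}L$. The left side is at most $\|A_{j+kn}(\theta,z)\|\|A_j(\theta,z)\|$. It is also at most $\|A_{j+kn-N}(f^N\theta,z)\|\|A_{j-N}(f^N\theta,z)\|$. Both assertions follow. \qed

\section{Discontinuous Lyapunov exponent. Proof of Lemma \ref{key2}}

Write $g_N(z)=\frac1N\ln|F_N(\theta,z)|$. All estimates below are uniform in $|E|\le K$ and in $\theta$ with $W_N(\theta)\le N^{-\delta}$.

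\subsection{A lower bound at polynomial distance}
We first show that
\begin{equation}\label{low}
g_N(E+iN^{-\sigma})\ge L(E)-o(1),\qquad0<\sigma<\gamma\delta.
\end{equation}
Let $y=N^{-\sigma}$ and $n=\lfloor M\ln N\rfloor$, where $M>2\sigma$ is a large constant. Put $h=\ln|F_n(\cdot,E+iy)|$. By \eqref{super} and \eqref{finite}, with $C$ independent of $M$,
\[
|h|\le Cn,\qquad\int h\,d\nu\ge nL(E)-C\ln N.
\]
Cut $[0,N-1]$ into blocks of length $n$ separated by single sites, with two shorter end pieces. Apply \eqref{super} and average over the $n+1$ positions of the cuts. This gives
\[
g_N(E+iy)\ge\frac{\mathbb Eh(X)+\ln y}{n+1}-o(1).
\]
Since $M$ is arbitrary, it suffices to show that $h(X)-h(Y)=o(n)$ with probability $1-o(1)$. Choose $\sigma/\gamma<\delta'<\delta''<\delta$. In case (a) the claim follows from Lemma \ref{couple} and \eqref{stab}, because $N^{-\gamma\delta'}=o(y)$.

In case (b), partition $\T^d$ into cubes of side $R\asymp N^{-\delta'}$. For $j<n$ the map $f^j$ is affine, with linear part of norm at most $Cn^d$. So on each cube $\phi\circ f^j$ is within $C(n^dR)^\gamma=o(y)$ of a Taylor polynomial of degree at most $\gamma$. Define $\tilde h$ like $h$, with these polynomials as the potential. By \eqref{stab}, $\tilde h=h+o(n)$. On each cube $e^{2\tilde h}$ is a real polynomial of degree $O(n)$.

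With probability $1-o(1)$ we have $\dist(X,Y)\le N^{-\delta''}$. Suppose that this holds and $|\tilde h(X)-\tilde h(Y)|>1$. Then $Y$ lies within $N^{-\delta''}$ of the boundary of its cube, or of one of the $O(n)$ integer level sets of a nonconstant $\tilde h$. By Wongkew's inequality this has probability at most $n^CN^{\delta'-\delta''}=o(1)$. This proves \eqref{low}.

\subsection{Approaching the real axis}
If $q<\gamma\delta$, then \eqref{low} already proves the lemma. Otherwise choose $\sigma<\gamma\delta$ and $\kappa'>\kappa$ such that $\rho=q/\sigma>1$ satisfies $\rho\kappa'<1$.

For each $E_0$ we have $L(E_0+iy)\downarrow L(E_0)>0$ as $y\downarrow0$. By the definition of $\kappa$, there is thus $y>0$ with $L(E)\ge(1-\kappa')L(E+iy)$ for all $E$ near $E_0$. By compactness and monotonicity, a single $y_0>0$ serves for all $|E|\le K$.

The empirical measures converge weakly to $\nu$. The functions $u_m(\cdot,E+iy_0)$ are bounded, continuous $\nu$-a.e., and equicontinuous in $E$. So \eqref{subadd} and compactness give
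\[
g_N(E+iy_0)\le L(E+iy_0)+o(1)\le\frac{L(E)}{1-\kappa'}+o(1).
\]
Apply the convexity \eqref{convex} at the three heights $y_0>N^{-\sigma}>N^{-q}$. With \eqref{low} it yields
\[
g_N(E+iN^{-q})\ge\rho L(E)-(\rho-1)\frac{L(E)}{1-\kappa'}-o(1)\ge(1-\rho\kappa')L(E)-o(1).
\]
Let $\sigma\uparrow\gamma\delta$ and $\kappa'\downarrow\kappa$. \qed

\section{Power-law transport. Proof of Lemma \ref{step}}

In this section $f$ is the shift by a badly approximable $\alpha$, and $|\cdot|$ also denotes Lebesgue measure.

\subsection{Preparation. Two perturbation lemmas}
The first lemma uses Wegner averaging over random perturbations of the sampling function, a device used by Chulaevsky \cite{Ch}.

\begin{lemma}\label{reg}
Let $\phi$ be continuous with $\|\phi\|_\infty\le M$. For $0<\eta<\eta_0(M)$ there is $\psi$ with $\|\psi\|_{\Lip}\le\eta$ such that $L_{\phi+\psi}$ is continuous and
\[
L_{\phi+\psi}(E)\ge L_\phi(E+i\eta)-o(1),\qquad E\in\R.
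\]
The error tends to zero with $\eta$, uniformly in $E$ and $\phi$.
\end{lemma}
\begin{proof}
For large $s$ take a partition of unity $\chi_1,\dots,\chi_m$ with $m\asymp s^6$, bounded overlap, supports of measure $O(1/m)$ and Lipschitz constants $O(m^{1/d})$. Let $\psi_s=e^{-s}s^{-7}\sum\omega_i\chi_i$, with $\omega_i$ independent and uniform in $[0,1]$. Then $\|\psi_s\|_{\Lip}\le e^{-s}$.

Put $h_s=e^{-s}s^{-15}$. Shifting the energy by $h_s$ amounts to shifting every $\omega_i$ by $s^{-8}$. This changes the law of $\omega$ by at most $ms^{-8}$ in total variation. Hence $\mathbb E\,\NN_{\phi+\psi_s}((E,E+h_s])\le Cs^{-2}$. By \eqref{rank} and McDiarmid's inequality, this quantity exceeds its mean by $s^{-2}$ with probability at most $2e^{-cs^2}$. A union bound over $O(1/h_s)$ intervals gives an $\omega$ for which every interval of length $h_s$ has mass at most $Cs^{-2}$.

Now put $s=\ln(2/\eta)$ and perform this step successively with $s,2s,4s,\dots$. Let $\psi$ be the sum of the perturbations. Those that follow the step with parameter $s'$ have total size at most $2e^{-2s'}<h_{s'}$. Therefore
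\[
\NN_{\phi+\psi}([E-y,E+y])\le C(\ln1/y)^{-2},\qquad y\le h_s.
\]
Let $y\le y_0=h_s/(2s)$ and $u=\ln(1/y)$. Split the integral below at distance $uy\le h_s$ from $E$, and dyadically below distance $y$. This gives
\[
L_{\phi+\psi}(E+iy)-L_{\phi+\psi}(E)=\frac12\int\ln\Big(1+\frac{y^2}{(E-x)^2}\Big)d\NN_{\phi+\psi}(x)\le\frac Cu.
\]
In particular $L_{\phi+\psi}$ is a uniform limit of continuous functions.

The convex function $u\mapsto L_{\phi+\psi}(E+ie^{-u})$ drops by at most $C$ on $[0,\infty)$, so its slope is $O(1/u)$. Its values at the heights $y_0$ and $s\eta$ thus differ by $O(s^{-1}\ln s)$. Finally, \eqref{stab} gives $L_{\phi+\psi}(E+is\eta)\ge L_\phi(E+i\eta)-1/s$.
\end{proof}

The second lemma gives a deformation of four consecutive sites that is invisible at exactly one energy. For real $x_1,\dots,x_4$ with $D=x_2x_3-1\ne0$, put
\[
x_2(s)=sx_2,\quad x_3(s)=\frac{x_3}s,\quad x_1(s)=x_1+\frac{x_3(s)-x_3}D,\quad x_4(s)=x_4+\frac{x_2(s)-x_2}D,
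\]
and $\mathcal B(s,\zeta)=S(x_4(s)+\zeta)\cdots S(x_1(s)+\zeta)$.

\begin{lemma}\label{four}
The matrix $\mathcal B(s,0)$ does not depend on $s$. Let $\ell$ be large, let $|x_i|,|\zeta|=O(1)$, and suppose that $|x_2|,|x_3|,|D|\ge\ell^{-3}$ and $\ell^{-18}\le h\le1$. Then for all $P,Q\in SL(2,\C)$,
\[
\frac1h\int_1^{1+h}\ln\|P\mathcal B(s,\zeta)Q\|\,ds\ge\ln(\|P\|\|Q\|)+\ln|\zeta|-C\ln\ell.
\]
\end{lemma}
\begin{proof}
Write $p=x_2(s)$ and $r=x_3(s)$, so that $pr=1+D$. We have
\[
S(x+c)=\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)S(x)=S(x)\left(\begin{smallmatrix}1&0\\-c&1\end{smallmatrix}\right).
\]
So, up to unimodular factors on both sides that are independent of $s$ and have norm at most $\ell^C$, the matrix $\mathcal B$ equals $\mathcal B_0=S(p/D)S(r+\zeta)S(p+\zeta)S(r/D)$. Multiplying out,
\[
\mathcal B_0=-\begin{pmatrix}1/D&0\\0&D\end{pmatrix}+\zeta\begin{pmatrix}(p+r+(1+D)\zeta)/D^2&-(p^2+\zeta p+1)/D\\(r^2+\zeta r+1)/D&-(p+r+\zeta)\end{pmatrix}.
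\]
This proves the first claim.

Let $a,b$ be unit vectors. The coefficients of $p^2$, $r^2$ and $p$ in $a^{\top}\mathcal B_0b$ are $\zeta$ times
\[
-a_1b_2/D,\qquad a_2b_1/D,\qquad a_1b_1/D^2-a_2b_2-\zeta a_1b_2/D.
\]
Let $\epsilon$ be the largest modulus of these three numbers. Then $a_1b_1/D^2$ and $a_2b_2$ have difference $O(\epsilon)$ and product at most $\epsilon^2$ in modulus. So every $a_ib_j$ is $O(\epsilon)$, and $\epsilon\ge c$.

Thus $s^2a^{\top}\mathcal B_0b$ is a polynomial in $s$ of degree at most $4$ with a coefficient of modulus at least $\ell^{-C}|\zeta|$. By factoring it, the mean of the logarithm of its modulus on $[1,1+h]$ is at least $\ln|\zeta|+4\ln h-C\ln\ell$. Finally, $\|P\mathcal B_0Q\|\ge\|P\|\|Q\||a^{\top}\mathcal B_0b|$ for unit vectors $a,b$ given by the singular value decompositions of $P$ and $Q$.
\end{proof}

\subsection{The Green's function near the gap edge}
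Fix an admissible pair $(\phi,E_*)$ and put $\Lambda=L_\phi(E_*)$. By Dirichlet's theorem there are $k\in\Z^d$ and real numbers $\ell\to\infty$ with
\[
k\cdot\alpha\equiv1/\ell\pmod1,\qquad|k|\le C\ell^{1/d}.
\]
All asymptotics refer to this sequence, and constants may depend on $(\phi,E_*)$. Fix $\sigma\in(0,1/2)$ with $5\sigma<(1-\gamma)(1-\sigma)^2/d$, and set
\[
a=\ell^{-(1-\sigma)/d},\qquad\eta=e^{-\kappa\Lambda\ell}.
\]

Consider any potential within $a^3$ of some $\phi(\theta+\cdot\,\alpha)$. We claim that its Green's function satisfies
\begin{equation}\label{decay}
|G(x,x';z)|\le e^{-(\Lambda-o(1))|x-x'|},\qquad|x-x'|\ge a^{-\sigma},
\end{equation}
if $|z-E_*|\le4a$ and $|\im z|\ge a^2$, and also if $z\in[E_*+a/2,E_*+3a]$. For the first range apply Lemma \ref{key2} to $\phi$, whose relative jump is zero, with $q=3/\sigma$. Then use \eqref{convex}, \eqref{stab} and \eqref{green}. For the second range use subharmonicity of $\ln|G(x,x';\cdot)|$ on the disc of radius $a/4$ about $z$. On this disc $|G|\le5/a$, and all but a fraction $O(a)$ of its boundary lies in the first range.

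The positive operator $\Gamma_\theta=-\im G_\theta(E_*+ia)=a((H_\theta-E_*)^2+a^2)^{-1}$ has norm $1/a$. The Schur test and \eqref{decay} give $1/a\le3a^{-\sigma}\sup_x\Gamma_\theta(x,x)+1$. So $\Gamma_{\theta_*}(0,0)\ge a^{\sigma-1}/4$ for some $\theta_*$. For $E\le E_*$,
\[
\frac1{E_*+3a-E}\ge\frac a{4((E-E_*)^2+a^2)},
\]
and the spectrum above $E_*$ is at a fixed distance. Hence $G_{\theta_*}(0,0;E_*+3a)\ge a^{\sigma-1}/20$.

Choose $E_0\in[E_*+a,E_*+2a]$ at distance at least $a/10$ from $\phi(\theta_*+2\alpha)$, $\phi(\theta_*+3\alpha)$ and the two eigenvalues of $H_{\theta_*}|_{[2,3]}$. Let $J\subset J'$ be the cubes centered at $\theta_*$ with sides $ca$ and $2ca$. Here $c$ is so small that $\|H_\theta-H_{\theta_*}\|\le a/100$ on $J'$.

For $\theta\in J'$ we have $E_0-H_\theta\le E_*+3a-H_{\theta_*}$, and the segment joining these operators consists of invertible operators. Differentiating the inverse along it, we obtain
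\begin{equation}\label{diag}
G_\theta(0,0;E_0)\ge a^{\sigma-1}/20,\qquad\theta\in J'.
\end{equation}
Moreover, for $\theta\in J'$ the numbers $x_i=E_0-\phi(\theta+i\alpha)$ satisfy $|x_2|,|x_3|\ge a/20$ and $|x_2x_3-1|\ge a^2/400$.

\subsection{A chain of wells}
Every orbit segment of length $n=\lceil Ca^{-d}\rceil\asymp\ell^{1-\sigma}$ meets $J$. For $\theta\in J$ let $R(\theta)\le n$ be the least $R\ge1$ with $\theta-R\alpha\in J$, and define
\[
I=\{\theta\in J:\ k\cdot\theta\bmod1\in[0,R(\theta)/\ell)\}.
\]
Given a phase $\theta$, put $\tau_j=\ell(j-\{k\cdot\theta\})$, $j\in\Z$. The visits of its orbit to $I$ are exactly the first visits to $J$ at or after the times $\tau_j$. In particular $|I|=1/\ell$.

By separation of orbits, only $O(1)$ of the cubes $J+R\alpha$, $0\le R\le n$, meet $J$. So $\partial I$ is covered by $O(1+|k|a)=O(\ell^\sigma)$ pieces of hyperplanes of diameter $O(a)$. Put
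\[
\varrho=a\ell^{-3\sigma},\qquad g=(1-\dist(\cdot,I)/\varrho)_+,\qquad I'=\{g>0\}\subset J'.
\]
Then $|I'\setminus I|\le C\ell^\sigma\varrho a^{d-1}=o(1/\ell)$. Since $\ell|k|\varrho=o(n)$, each visit to $I'$ lies in one of the \emph{windows} $[\tau_j-2n,\tau_j+2n]$.

Let $g_\theta$ be multiplication by $g(\theta+x\alpha)1_{|x|\le5n}$, and let $\lambda(\theta)$ be the largest eigenvalue of $g_\theta G_\theta(E_0)g_\theta$. For $\theta\in I'$, the interval $[-5n,5n]$ contains one whole window and meets no other. Thus $\lambda$ takes the same value at all visits to $I'$ within a window. This value is at least $a^{\sigma-1}/20$, by \eqref{diag} at the visit to $I$. Define
\[
w=g^2/\max(\lambda,a^{\sigma-1}/20).
\]
Since $\|G_\theta(E_0)\|\le1/a$, we have $\Lip(\lambda)\le Ca^{-2}\ell^{3\sigma}$. It follows that $\|w\|_\infty\le Ca^{1-\sigma}$ and $\Lip(w)\le C\ell^{5\sigma}$. By interpolation and the choice of $\sigma$, $\|w\|_{C^\gamma}\to0$.

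Let $w_j$ be the restriction of $x\mapsto w(\theta+x\alpha)$ to the $j$th window. Then $1$ is an eigenvalue of $w_j^{1/2}G_\theta(E_0)w_j^{1/2}$. By the Birman--Schwinger principle, $E_0$ is an eigenvalue of $H_\theta+w_j$ for every $\theta$ and $j$.

\subsection{Protecting the other energies}
Partition $\T^d$ into congruent cubes $Q_i$, whose number is of order $\ell^6$. Let $\omega_i$ be independent and uniform in $[0,1]$, and put
\[
s(\theta)=1+\ell^{-10}g(\theta)\sum_i\omega_i\dist(\theta,\T^d\setminus Q_i).
\]
The sets $J'+i\alpha$, $0\le i\le4$, are disjoint. Define $\hat\phi(\theta+i\alpha)=E_0-x_i(s(\theta))$ for $\theta\in J'$ and $1\le i\le4$, and $\hat\phi=\phi$ elsewhere. Then
\[
\|\hat\phi-\phi\|_{\Lip}\le Ca^{-4}\ell^{-10}\varrho^{-1}\le a^3.
\]
Put $\phi_1=\hat\phi+w$. We claim that $\omega$ can be chosen so that
\begin{equation}\label{profile}
L_{\phi_1}(E+i\eta)\ge L_\phi(E)+\frac1\ell\ln|E+i\eta-E_0|-o(1),\qquad|E|\le K.
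\end{equation}

Let $z=E+i\eta$. Let $I^\circ$ consist of the points of $I$ at distance at least $\ell^{-8}$ from all $\partial Q_i$, so that $|I'\setminus I^\circ|=o(1/\ell)$. Let $\tilde\phi$ equal $\phi_1$ on $\bigcup_{i=0}^4(I^\circ+i\alpha)$ and $\phi$ elsewhere. By \eqref{rank}, $L_{\tilde\phi}(z)=L_{\phi_1}(z)+o(1)$.

Let $m=\lfloor\ell^2\rfloor$. The transfer matrix $A_m^{\tilde\phi}(\theta,z)$ differs from $A_m^\phi(\theta,z)$ in a block of five factors at each visit to $I^\circ$. By separation, these visits lie in distinct cubes. So the corresponding values of $s$ are independent, and each is uniform on an interval $[1,1+h]$ with $h\ge\ell^{-18}$.

Replace the blocks by the original ones, one at a time, using Lemma \ref{four} with $\zeta=z-E_0$. Each single factor and its inverse are bounded. Hence each replacement raises $\mathbb E\ln\|A_m\|$ by at most $C\ln\ell-\ln|\zeta|$, a positive quantity. Blocks cut by the ends of the interval cost $O(1)$. Integrating over $\theta$ and using $|I^\circ|\le1/\ell$,
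\[
\mathbb E\int\ln\|A_m^{\tilde\phi}(\theta,z)\|\,d\theta\ge mL_\phi(E)+\frac m\ell(\ln|\zeta|-C\ln\ell)-C.
\]
Since $\ln(1/\eta)=o(m)$, \eqref{finite} shows that \eqref{profile} holds in expectation.

By \eqref{rank}, changing one $\omega_i$ changes $L_{\phi_1}(z)$ by $O(\ell^{-5})$. By McDiarmid's inequality, a deviation of $1/\ell$ from the mean has probability at most $2e^{-c\ell^2}$. As $L_{\phi_1}(\cdot+i\eta)$ is $\eta^{-1}$-Lipschitz, a union bound over an $\eta^2$-net proves the claim. We fix such an $\omega$.

\subsection{A new gap}
Let $\hat H$ be the operator with sampling function $\hat\phi$, at any phase. Its resolvent $\hat G$ satisfies \eqref{decay}. By Lemma \ref{four}, the modified blocks of four sites have unchanged transfer matrices at $E_0$. They do not meet the support of $w_j$. Hence $E_0$ is an eigenvalue of $\hat H+w_j$.

Put $\Delta=e^{-C_0n}$ with $C_0$ large. We claim that $\hat H+w_j$ has no other spectrum within $4\Delta$ of $E_0$. Otherwise $\|(E_0-\hat H-w_j)\chi\|\le4\Delta\|\chi\|$ on a two-dimensional space, whose unit vectors satisfy
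\begin{equation}\label{approx}
\chi=\hat G(E_0)w_j\chi+O(\Delta/a).
\end{equation}
To the left of the window, $\hat G(E_0)w_j\chi$ is a multiple of the solution that decays at $-\infty$. Choose a unit vector $\chi$ for which this multiple is zero. Then $\chi=O(\Delta/a)$ to the left of the window. The approximate eigenvalue equation gives $|\chi|\le e^{Cn}\Delta$ inside the window. Now \eqref{approx} gives $1\le e^{C'n}\Delta$, which is false if $C_0>C'$.

Let $E\in[E_0-3\Delta,E_0-\Delta]$, and decompose $1-w^{1/2}\hat G(E)w^{1/2}$ according to the windows. The diagonal blocks have inverses
\[
1+w_j^{1/2}(E-\hat H-w_j)^{-1}w_j^{1/2},
\]
of norm at most $2/\Delta=e^{o(\ell)}$. By \eqref{decay}, the off-diagonal part has norm at most $e^{-(\Lambda-o(1))\ell}$. So the operator is invertible, and
\begin{equation}\label{gap}
[E_0-3\Delta,E_0-\Delta]\cap\Sigma_{\phi_1}=\emptyset.
\end{equation}

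\subsection{Making one orbit transparent}
Take the phase $\theta=0$, so that $\tau_j=j\ell$. Let $H_1$ be the operator with potential $\phi_1(x\alpha)$. Normalize the real eigenfunction $\psi_j$ of $\hat H+w_j$ at $E_0$ by $\|\psi_j\|_\infty=\psi_j(y_j)=1$. From $\psi_j=\hat G(E_0)w_j\psi_j$ and \eqref{decay},
\[
|\psi_j(x)|\le e^{-(\Lambda-o(1))(|x-\tau_j|-2n)},\qquad|x-\tau_j|\ge3n.
\]
In particular $|y_j-\tau_j|\le3n$.

Let $\varphi_j$ be the solution of $H_1\varphi=E_0\varphi$ that agrees with $\psi_j$ for $|x-\tau_j|\le\ell-3n$. Crossing $O(n)$ further sites costs a factor $e^{o(\ell)}$. So there is $\epsilon=e^{-(\Lambda-o(1))\ell}$ such that, for all $j$,
\begin{equation}\label{small}
|\varphi_j|\le1\text{ on }[y_{j-1},y_{j+1}],\qquad|\varphi_j(x)|\le\epsilon\text{ if }|x-y_{j\pm1}|\le1.
\end{equation}

Next we bound the Wronskian $\Wr(\varphi_j,\varphi_{j+1})$ from below, where $\Wr(p,q)=p(x)q(x+1)-p(x+1)q(x)$. For every $\Lambda'>\Lambda$, Furman's theorem \cite{F} gives $m_0$ with $\sup_\theta\|A^\phi_{m_0}(\theta,E_*)\|<e^{\Lambda'm_0}$. This persists under small uniform changes of the potential and the energy. Thus transfer matrices of $H_1$ at $E_0$ over $\ell/2+O(n)$ sites have norm at most $e^{(\Lambda+o(1))\ell/2}$.

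Let $x=\lfloor\tau_j+\ell/2\rfloor$. It follows that there are $x'\in\{x-1,x\}$ and $x''\in\{x,x+1\}$ with
\[
|\varphi_{j+1}(x')\varphi_j(x'')|\ge e^{-(\Lambda+o(1))\ell}.
\]
Near $x$, the functions $\varphi_{j+1}$ and $\varphi_j$ are the solutions for $\hat H$ that decay at $-\infty$ and $+\infty$, respectively. So the left side equals $|\hat G(x',x'';E_0)\Wr(\varphi_j,\varphi_{j+1})|$. As $\|\hat G(E_0)\|\le2/a$, we get $|\Wr(\varphi_j,\varphi_{j+1})|\ge e^{-(\Lambda+o(1))\ell}$.

Let $p_j,q_j$ be the solutions with values $(1,0)$ and $(0,1)$ at $(y_j,y_{j+1})$. By \eqref{small} they are obtained from $\varphi_j,\varphi_{j+1}$ by a matrix $\mathrm{Id}+O(\epsilon)$. Also $\Wr(p_j,q_j)=q_j(y_j+1)=O(\epsilon)$. Hence, uniformly in $j$,
\[
|\Wr(p_j,q_j)|=e^{-(\Lambda+o(1))\ell}.
\]
Let $v=\inf_j|\Wr(p_j,q_j)|$. Choose successively $c_j\in\C$ with $|c_j|=1$ and
\begin{equation}\label{phases}
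\im(\bar c_jc_{j+1})=v/\Wr(p_j,q_j).
\end{equation}
Define $u=c_jp_j+c_{j+1}q_j$ on $[y_j,y_{j+1}]$. Then $|u|\le3$, and the current $\im(\overline{u(x)}u(x+1))$ equals $v$ for every $x$.

Put $V(x)=\phi_1(x\alpha)$ for $x\notin\{y_j\}$, and
\[
V(y_j)=E_0-\frac{u(y_j+1)+u(y_j-1)}{c_j}.
\]
These numbers are real because the current is constant. The function $u$ solves the equation with potential $V$ at energy $E_0$. By \eqref{small}, $u(y_j\pm1)=c_j\varphi_j(y_j\pm1)+O(\epsilon)$. Since $\kappa<1$, this gives
\begin{equation}\label{tune}
|V(x)-\phi_1(x\alpha)|\le C\epsilon\le\eta,\qquad x\in\Z.
\end{equation}

\subsection{The new sampling function}
Set
\[
r=\ell\eta^{1/\gamma},\qquad N=\lfloor r^{-d}\ell^{-3}\rfloor,\qquad T=N/v.
\]
Then $\ln N\sim\kappa d\Lambda\ell/\gamma$ and $\ln T\sim(1+\kappa d/\gamma)\Lambda\ell$. So $\ln N/\ln T\to\kappa d/(\kappa d+\gamma)$.

We make three more perturbations. First, let $\phi_2$ be the result of applying Lemma \ref{reg} to $\phi_1$ with parameter $\eta$.

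Second, the balls of radius $r$ about the points $x\alpha$, $|x|\le3N$, are disjoint. On each of them add a multiple of $(1-\dist(\cdot,x\alpha)/r)_+$, to obtain $\phi_3$ with $\phi_3(x\alpha)=V(x)$. By \eqref{tune} the multiples are at most $2\eta$ in modulus. Hence
\[
\|\phi_3-\phi_2\|_{C^\gamma}\le C\eta r^{-\gamma}=C\ell^{-\gamma},\qquad|\{\phi_3\ne\phi_2\}|\le C\ell^{-3}.
\]

Third, let $\phi'$ be the result of applying Lemma \ref{reg} to $\phi_3$ with parameter $e^{-\ell^2}$.

The function $\phi'$ is Lipschitz, $L_{\phi'}$ is continuous, and $\|\phi'-\phi\|_{C^\gamma}\to0$. By Lemma \ref{reg} and \eqref{rank},
\[
L_{\phi'}(E)\ge L_{\phi_3}(E+ie^{-\ell^2})-o(1)\ge L_{\phi_2}(E)-o(1)\ge L_{\phi_1}(E+i\eta)-o(1).
\]
Take $B=[E_0-\Delta,E_0+\Delta]$. We have $\ln\Delta=o(\ell)$, $\ln\eta=-\kappa\Lambda\ell$, and $L_\phi=\Lambda+o(1)$ on $B$. So \eqref{profile} gives part (2) of Lemma \ref{step} on $[-K,K]$. Outside this interval it follows from $\|\phi'-\phi\|_\infty\to0$. In particular $L_{\phi'}>0$.

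Since $\|\phi'-\phi_1\|_\infty\le4\eta<\Delta$, \eqref{gap} shows that $E_0-2\Delta\notin\Sigma_{\phi'}$. Let $E_*'$ be the largest point of $\Sigma_{\phi'}$ below $E_0-2\Delta$. The set $\Sigma_\phi$ has no isolated points, so it accumulates at $E_*$ from the left. As $\Sigma_{\phi'}\to\Sigma_\phi$ in the Hausdorff metric, $E_*'$ exists and tends to $E_*$. Thus $(\phi',E_*')$ is admissible and part (1) holds.

\subsection{The lower bound on transport}
Let $z=E+i/T$ with $|E-E_0|\le1/T$. Let $\chi^\pm$ be the solutions at energy $z$, for the potential $\phi'(x\alpha)$, that decay at $\pm\infty$. Write
\[
\begin{pmatrix}\chi^\pm(x+1)\\\chi^\pm(x)\end{pmatrix}=U(x)\Xi^\pm(x),\qquad U(x)=\begin{pmatrix}u(x+1)&\overline{u(x+1)}\\u(x)&\overline{u(x)}\end{pmatrix},
\]
and normalize by $\|\Xi^\pm(0)\|=1$. Here $|\det U|=2v$, $\|U\|\le C$ and $\|U^{-1}\|\le C/v$. In particular $|\Wr(\chi^-,\chi^+)|\le2v$.

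For $|x|\le3N$ we have $z-\phi'(x\alpha)=E_0-V(x)+O(1/T)$. Therefore
\[
\|\Xi^\pm(x)-\Xi^\pm(x-1)\|\le\frac C{vT}\|\Xi^\pm(x-1)\|=\frac CN\|\Xi^\pm(x-1)\|.
\]
So on this range $\|\Xi^\pm\|\asymp1$, and $\Xi^\pm$ changes by $O(\ell/N)$ between $y_j$ and $y_{j+1}$. By \eqref{phases}, the rows $(c_j,\bar c_j)$ and $(c_{j+1},\bar c_{j+1})$ have determinant of modulus $e^{-o(\ell)}$. Since $\ell/N$ is exponentially small,
\[
|\chi^\pm(y_j)|+|\chi^\pm(y_{j+1})|\ge e^{-o(\ell)}.
\]

This has two consequences. First, $\sum_{2N\le x\le3N}|\chi^+(x)|^2\ge e^{-o(\ell)}N$. Second, for one choice of $y\in\{y_1,y_2\}$ we have $|\chi^-(y)|\ge e^{-o(\ell)}$ on a set of $E$ of measure at least $1/T$. On that set, $|\chi^-(x_0)|+|\chi^-(x_0+1)|\ge e^{-o(\ell)}$ for all integers $y\le x_0\le y+\sqrt\ell$.

For $x_0\le x$ we have $|G(x_0,x;z)|\ge|\chi^-(x_0)\chi^+(x)|/(2v)$, and Parseval's formula reads
\[
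\langle a_{x_0\alpha}(x-x_0,\cdot)\rangle_T=\frac1{\pi T}\int_\R|G(x_0,x;E+i/T)|^2\,dE.
\]
Apply it at $x_0$ and $x_0+1$, and sum over $2N\le x\le3N$. For $y\le x_0\le y+\sqrt\ell$ we obtain
\[
\Pi_{\phi'}(x_0\alpha;N,T)\ge\frac{e^{-o(\ell)}N}{v^2T^2}=N^{-1-o(1)}.
\]
These points $x_0\alpha$ are $o(1)$-dense. This proves part (3) and completes the proof of Lemma \ref{step}. \qed

\section*{Appendix A}
\subsection*{Proof of Lemma \ref{equi}}
The arguments are standard. Let $g$ be $1$-Lipschitz with mean zero.

(1) Small geodesic balls are convex and satisfy $\nu(B_r(x))=c_0r^d(1+O(r))$. So $g$ is within $O(r)$ of $(c_0r^d)^{-1}\int g(y)1_{B_r(y)}\,d\nu(y)$. Hence $W_N\le C(r+r^{-d}N^{-\delta})$. Take $r=N^{-\delta/(d+1)}$.

(2) Convolution with the Jackson kernel of degree $R$ changes $g$ by $O(1/R)$. Since $\sum|k|^2|\hat g(k)|^2\le C$, the Cauchy--Schwarz inequality gives
\[
W_N\le\frac CR+\frac CN\Big(\sum_{0<|k|\le CR}|k|^{-2}\|k\cdot\alpha\|_{\R/\Z}^{-2}\Big)^{1/2}.
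\]
The points $k\cdot\alpha$, $|k|\le2^j$, are $c2^{-j\tau}$-separated. So the shell $|k|\asymp2^j$ contributes $O(2^{2j(\tau-1)})$ to the sum. Take $R\asymp N^{1/\tau}$.

(3) We may assume $c<1$. Take a partition of unity by $O(r^{-d})$ functions with supports of diameter $r$ and Lipschitz norms $O(1/r)$. The Birkhoff average of each has variance $O(r^{-2}N^{-c})$. Hence
\[
\int W_N\,d\nu\le C(r+r^{-d-1}N^{-c/2}),
\]
which is $O(N^{-2\delta})$ for some $\delta>0$ and a suitable $r$. Let $N_i=i^m$ with $m\delta>1$. By the Borel--Cantelli lemma, almost surely $W_{N_i}\le N_i^{-\delta}$ for large $i$. For $N_i\le N<N_{i+1}$ we have $W_N\le W_{N_i}+C/i$. The same argument applies to $W_N\circ f^{-N}$. \qed

\end{document}
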